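\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{variant}{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathscr{C}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\vp}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short construction of a non-nuclear $C^*$-algebra with the Weak Expectation Property and the Local Lifting Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pisier's theorem that a separable non-nuclear $C^*$-algebra can have both the WEP and the LLP. Our example is an ordinary inductive limit of copies of $C^*(\F_\infty)$ along injective $*$-endomorphisms, which are given by a simple formula on the generators. The LLP and the non-nuclearity are then immediate, and the WEP follows from one lemma. The example has exactly the same finite dimensional operator subspaces as $C^*(\F_\infty)$. It is quasidiagonal, and its stabilization has length at most $3$.
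\end{abstract}

\medskip
MSC (2020): 46L06, 46L07, 46L09
\medskip

A $C^*$-algebra $A$ is nuclear when the minimal and maximal $C^*$-norms agree on $A\otimes B$ for every $C^*$-algebra $B$. Lance \cite{Lan} asked whether it is enough to test this on $B=A^{op}$, and Kirchberg \cite{Kir} showed that it is not. Kirchberg also found that two other test algebras,
$$\C=C^*(\F_\infty)\quad\text{and}\quad \B=B(\ell_2),$$
detect respectively the Weak Expectation Property (WEP) and the Local Lifting Property (LLP). Whether these two properties together force nuclearity (see \cite[p.~383]{BO}) was settled by Pisier \cite{P1}. He constructed a separable non-nuclear $C^*$-algebra that has both, and that contains almost completely isometric copies of any prescribed sequence of finite dimensional self-adjoint subspaces of the cone over $\C$.

The algebra in \cite{P1} is a limit of finite dimensional operator spaces along maps that are only approximately multiplicative. One has to control the accumulated errors to see that the limit is an algebra. The WEP is then derived from an extension property for subspaces of $\ell_1^n$, and the LLP from the WEP and local embeddability in $\C$. Pisier later gave a simpler presentation \cite{P2}, which is the simplest earlier proof known to us. It keeps the approximately multiplicative maps, and it relies on the global lifting property and on its characterization by maximal tensor products \cite{P3}. It is noted in \cite[\S 2]{P2} that genuine $*$-homomorphisms could not be used, because no suitable examples were available.

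The purpose of this note is to supply such $*$-homomorphisms. We show that $\C$ embeds in itself in such a way that the maximal norms of finitely many given tensors in $\C\otimes\C$ drop almost to their minimal norms. Iterating, we find an increasing union of copies of $\C$ whose closure has the WEP and the LLP (Theorem \ref{main}). Pisier's theorem follows in a slightly stronger form (Corollary \ref{full}). No approximately multiplicative maps, operator space theory or lifting theorems for completely positive maps enter the proof. Apart from the basic theory of tensor products, it uses Kirchberg's theorem on $\B\otimes\C$, the existence of quasicentral approximate units and the non-exactness of $\C$. All three are also used in the earlier proofs.

\medskip
\noindent{\bf Some abbreviations:} We write f.d.\ for finite dimensional, s.a.\ for self-adjoint and u.c.p.\ for unital completely positive. The symbol $\otimes$ with no subscript denotes the algebraic tensor product. The free unitary generators of $\C$ are denoted by $U_1,U_2,\dots$. Recall that any sequence of unitaries in a unital $C^*$-algebra is the image of $(U_j)$ under a unique unital $*$-homomorphism defined on $\C$.

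\section{Nuclear pairs}

We take Kirchberg's characterizations \cite{Kir} as definitions, as is done in \cite{P1}.

\begin{dfn}
A pair $(A,X)$ of $C^*$-algebras is \emph{nuclear} if $\|t\|_{\max}=\|t\|_{\min}$ for all $t\in A\otimes X$. We say that $A$ has the WEP if $(A,\C)$ is nuclear, and that $A$ has the LLP if $(A,\B)$ is nuclear.
\end{dfn}

\begin{thm}[Kirchberg \cite{Kiuhf}]\label{kir}
The pair $(\B,\C)$ is nuclear.
\end{thm}

See \cite{P4} for a short proof. The remarks below are standard (see \cite{BO}).

\begin{rem}\label{dense}
If $\phi$ is a $*$-homomorphism then $\phi\otimes Id_X$ is contractive for the minimal norms and for the maximal norms. If $\phi$ is injective, it is isometric for the minimal norms. Thus for a $C^*$-subalgebra $A_1\subset A$ and $t\in A_1\otimes X$ we have
\begin{equation}\label{mono}
\|t\|_{A\otimes_{\min}X}=\|t\|_{A_1\otimes_{\min}X}
\quad\text{and}\quad
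\|t\|_{A\otimes_{\max}X}\le\|t\|_{A_1\otimes_{\max}X}.
\end{equation}
To show that $(A,X)$ is nuclear it suffices, by continuity, to check $\|t\|_{\max}\le\|t\|_{\min}$ on a subset of $A\otimes X$ that is dense for the maximal norm.
\end{rem}

\begin{rem}\label{tens}
If $Y$ is nuclear and $(A,X)$ is a nuclear pair, then so is $(Y\otimes_{\min}A,X)$, because
$$(Y\otimes_{\min}A)\otimes_{\max}X=Y\otimes_{\max}(A\otimes_{\max}X)=Y\otimes_{\min}A\otimes_{\min}X.$$
Hence the WEP and the LLP pass from $A$ to $Y\otimes_{\min}A$.
\end{rem}

\begin{rem}\label{exact}
Nuclear $C^*$-algebras are exact, exactness passes to $C^*$-subalgebras, and $\C$ is not exact \cite{Wa}. So a $C^*$-algebra containing $\C$ is neither exact nor nuclear.
\end{rem}

\begin{rem}\label{qc}
A closed two-sided ideal $\I$ in a unital $C^*$-algebra $D$ has a quasicentral approximate unit $(e_\alpha)_{\alpha\in\Lambda}$, where $\Lambda$ is a directed set \cite{Ar}. In terms of $a_\alpha=1-e_\alpha$, this means that $0\le a_\alpha\le1$, that $1-a_\alpha\in\I$, and that
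\begin{equation}\label{eqc}
\|a_\alpha x\|\to0\quad(x\in\I),\qquad \|a_\alpha y-ya_\alpha\|\to0\quad(y\in D).
\end{equation}
\end{rem}

\section{Outline}

We keep the basic plan of \cite{P1}: embed $\C$ in $\B$, where the two norms agree, then write $\B$ as a quotient of a free group $C^*$-algebra $D$ and lift the embedding to $D$. Every unitary of $\B$ is an exponential, so the embedding lifts to a $*$-homomorphism $U_j\mapsto\exp(ih_j)$ with $h_j\in D$ s.a., and any such lift is injective. But an arbitrary lift gives no control of the maximal norm in the representations of $D$ that do not factor through $\B$. We therefore use the lifts
$$U_j\mapsto\exp(i\,a_\alpha h_ja_\alpha),$$
with $a_\alpha$ as in Remark \ref{qc}. In the limit $a_\alpha$ becomes central, so it acts as a scalar in each irreducible representation. If this scalar is $0$, all the generators are sent to $1$. If it is not $0$, the representation of $D$ factors through $\B$. In both cases we get the bound by the minimal norm.

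The use of a quasicentral approximate unit as the variable of a cone is a known device. It appears in \cite{CoH}, \cite[\S 5]{Kir}, \cite[Lemma 13.4.4]{BO} and \cite[\S 6]{P1}, and the above alternative is a pointwise form of it. Cutting down lifts of generators by $1-e_\alpha$ is the method by which Loring and Shulman \cite{LS} lift homogeneous relations and show that cones over separable $C^*$-algebras are inductive limits of projective ones (see also \cite{Sh}). What we add is the observation that, applied to the logarithms of free unitaries, this method gives injective endomorphisms of $\C$ that can serve as linking maps.

\section{Endomorphisms of $\C$}

\begin{lem}\label{key}
Let $T\subset\C\otimes\C$ be a finite set and let $\vp>0$. There is an injective unital $*$-homomorphism $\phi:\C\to\C$ such that
\begin{equation}\label{goal}
\forall t\in T\qquad\|(\phi\otimes Id_\C)(t)\|_{\max}\le\|t\|_{\min}+\vp.
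\end{equation}
\end{lem}

\begin{proof}
View $\C$ as a unital $C^*$-subalgebra of $\B$. By Borel functional calculus, $U_j=\exp(ib_j)$ for some s.a.\ $b_j\in\B$. Let $\F$ be the free group on the set of all unitaries of $\B$, let $D=C^*(\F)$, and let $q:D\to\B$ be the canonical surjective $*$-homomorphism. Choose s.a.\ $h_j\in D$ with $q(h_j)=b_j$, and let $(a_\alpha)$ be as in Remark \ref{qc} for $\I=\ker(q)$. Define unital $*$-homomorphisms $\phi_\alpha:\C\to D$ by
$$\phi_\alpha(U_j)=\exp(i\,a_\alpha h_ja_\alpha).$$
Since $q(a_\alpha)=1$, the map $q\phi_\alpha$ is the inclusion $\C\subset\B$. Hence $\phi_\alpha$ is injective. We claim that
\begin{equation}\label{claim}
\forall t\in\C\otimes\C\qquad\limsup\nolimits_\alpha\|(\phi_\alpha\otimes Id_\C)(t)\|_{D\otimes_{\max}\C}\le\|t\|_{\min}.
\end{equation}

Let $M=D\otimes_{\max}\C$ and $\mathcal L=\ell_\infty(\Lambda;M)/c_0(\Lambda;M)$. The norm in $\mathcal L$ of the class of a bounded net $(x_\alpha)$ is $\limsup_\alpha\|x_\alpha\|$, and we identify $M$ with the classes of the constant nets. Let $z\in\mathcal L$ be the class of $(a_\alpha\otimes1)$. Then $0\le z\le1$ and, by \eqref{eqc}, $z$ commutes with $M$ and
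\begin{equation}\label{kill}
\forall x\in\I\qquad z\,(x\otimes1)=0.
\end{equation}
In particular $z$ is central in the $C^*$-algebra $N\subset\mathcal L$ generated by $M$ and $z$. Let $\Phi:\C\otimes\C\to\mathcal L$ be the $*$-homomorphism taking $t$ to the class of $((\phi_\alpha\otimes Id_\C)(t))_\alpha$. We have
$$\Phi(U_j\otimes1)=\exp\big(iz^2(h_j\otimes1)\big)\quad\text{and}\quad\Phi(1\otimes c)=1\otimes c\quad(c\in\C),$$
so $\Phi$ takes its values in $N$. The left side of \eqref{claim} is $\|\Phi(t)\|$. Thus it suffices to show that $\|\pi\Phi(t)\|\le\|t\|_{\min}$ for every irreducible representation $\pi$ of $N$. Fix such a $\pi$ and set $\rho(c)=\pi(1\otimes c)$ for $c\in\C$. By Schur's lemma, $\pi(z)=s1$ for some $s\in[0,1]$.

Suppose $s=0$. Then $\pi\Phi(U_j\otimes1)=1$ for all $j$. Hence $\pi\Phi=\rho\circ(\chi\otimes Id_\C)$, where $\chi$ is the character of $\C$ with $\chi(U_j)=1$ for all $j$. This gives $\|\pi\Phi(t)\|\le\|t\|_{\min}$.

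Suppose $s\ne0$. By \eqref{kill}, $\pi(x\otimes1)=0$ for all $x\in\I$. So there is a unital representation $\sigma$ of $\B$, commuting with $\rho$, such that $\pi(y\otimes1)=\sigma(q(y))$ for all $y\in D$. Define a unital $*$-homomorphism $\theta:\C\to\B$ by $\theta(U_j)=\exp(is^2b_j)$. Then $\pi\Phi(U_j\otimes1)=\sigma\theta(U_j)$ for all $j$, and hence $\pi\Phi(c'\otimes c)=\sigma(\theta(c'))\rho(c)$ for all $c',c\in\C$. By the definition of the maximal norm and Theorem \ref{kir},
$$\|\pi\Phi(t)\|\le\|(\theta\otimes Id_\C)(t)\|_{\B\otimes_{\max}\C}=\|(\theta\otimes Id_\C)(t)\|_{\B\otimes_{\min}\C}\le\|t\|_{\min}.$$
This proves \eqref{claim}.

As $T$ is finite, we can now fix $\alpha$ so that \eqref{goal} holds for $\phi_\alpha:\C\to D$ in place of $\phi$. The range of $\phi_\alpha$ is separable, so it lies in the subalgebra $C^*(\F')\simeq\C$ of $D$, where $\F'\subset\F$ is generated by a countably infinite set of the free generators. Sending the other generators to $1$ defines a $*$-homomorphism $r:D\to C^*(\F')$ that is the identity on $C^*(\F')$. Then $\phi=r\phi_\alpha$ is injective, and it satisfies \eqref{goal} because $r\otimes Id_\C$ is contractive for the maximal norms.
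\end{proof}

\section{Main construction}

\begin{thm}\label{main}
There is a unital $C^*$-algebra $A$ with the WEP and the LLP that is the closure of an increasing sequence of unital $C^*$-subalgebras $A_n$, each isomorphic to $\C$. In particular $A$ is separable, and it is neither exact nor nuclear.
\end{thm}

\begin{proof}
Start from $A_1=\C$. As soon as an algebra $A_m\simeq\C$ has been constructed, fix a sequence $(t_{m,k})_{k\ge1}$ in $A_m\otimes\C$ that is dense in $A_m\otimes_{\max}\C$. Given $A_1\subset\dots\subset A_n$, apply Lemma \ref{key} to $\{t_{m,k}\mid m,k\le n\}\subset A_n\otimes\C$ with $\vp=1/n$. This gives a unital embedding of $A_n$ in a new copy $A_{n+1}$ of $\C$. We treat it as an inclusion, so that
\begin{equation}\label{step}
\forall m,k\le n\qquad\|t_{m,k}\|_{A_{n+1}\otimes_{\max}\C}\le\|t_{m,k}\|_{\min}+1/n.
\end{equation}
Let $A$ be the completion of $\bigcup A_n$.

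Using \eqref{mono} and letting $n\to\infty$ in \eqref{step}, we find $\|t_{m,k}\|_{A\otimes_{\max}\C}\le\|t_{m,k}\|_{\min}$ for all $m,k$. These tensors are dense in $A\otimes_{\max}\C$, so $A$ has the WEP by Remark \ref{dense}.

For $t\in A_n\otimes\B$, \eqref{mono} and Theorem \ref{kir} give
$$\|t\|_{A\otimes_{\max}\B}\le\|t\|_{A_n\otimes_{\max}\B}=\|t\|_{\min}.$$
Since $\bigcup_n(A_n\otimes\B)$ is dense in $A\otimes_{\max}\B$, the algebra $A$ has the LLP. The last assertion follows from Remark \ref{exact}.
\end{proof}

Let $C_0(\C)=C_0((0,1])\otimes_{\min}\C$ be the cone over $\C$. For operator spaces $E,F$, let $d_{cb}(E,F)$ be the infimum of $\|u\|_{cb}\|u^{-1}\|_{cb}$ over all complete isomorphisms $u:E\to F$. The next statement contains the main theorem of \cite{P1}, which has $d_{cb}(Z_n,Z)<1+\vp$ in its conclusion and an algebra that may depend on $(Z_n)$.

\begin{cor}\label{full}
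There is a separable unital non-nuclear $C^*$-algebra $\widehat A$ with the WEP and the LLP that contains $C_0(\C)$ as a $C^*$-subalgebra. In particular, for any sequence $(Z_n)$ of f.d.\ subspaces of $C_0(\C)$ and any $n$, there is a subspace $Z\subset\widehat A$ with $d_{cb}(Z_n,Z)=1$.
\end{cor}

\begin{proof}
Let $\widehat A=C([0,1])\otimes_{\min}A$, with $A$ as in Theorem \ref{main}. It contains both $\C$ and $C_0(\C)$. Apply Remarks \ref{tens} and \ref{exact}, and take $Z=Z_n$.
\end{proof}

\section{Possible variants}

We end by checking the additional properties that are obtained for the example in \cite{P1}. Nothing here is needed for the results above.

\begin{variant}\label{v1}
\emph{The algebras $A$, $\widehat A$ and $\C$ have the same f.d.\ operator subspaces, up to complete isometry.} Both $A$ and $\widehat A$ contain $\C$. Conversely, let $X$ be separable and unital with the LLP, and write $X=\C/\mathcal J$. By Kirchberg's characterization of the LLP \cite{Kir}, the inclusion of any f.d.\ operator system $E\subset X$ lifts to a u.c.p.\ map $E\to\C$. This lift is completely isometric, because the quotient map is a completely contractive left inverse for it. In particular $A$ itself contains completely isometric copies of all the spaces $Z_n$.
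\end{variant}

\begin{variant}
\emph{The algebras $A$ and $\widehat A$ are quasidiagonal.} Indeed, $\C$ is residually finite dimensional \cite{Ch}, and hence so are $A_n$ and $C([0,1])\otimes_{\min}A_n$. Residually finite dimensional algebras are quasidiagonal, and quasidiagonality passes to closures of increasing unions \cite[Ch.~7]{BO}.
\end{variant}

\begin{variant}
Let $X=K(\ell_2)\otimes_{\min}\widehat A$. It has the WEP and the LLP by Remark \ref{tens}, and it contains $\widehat A$. It is the closure of the increasing union of the algebras $M_n(\widehat A)$. Hence it is quasidiagonal and, by point \ref{v1} and perturbation, its f.d.\ subspaces embed almost completely isometrically in $\C$. \emph{Moreover $X$ has length at most $3$}: every $x\in M_n(X)$ is a product of scalar matrices and three diagonal matrices over $X$, with the product of the norms as close to $\|x\|$ as we wish.

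We recall the known argument (see \cite{P5}). By Cohen's factorization theorem, $x_{lm}=ax'_{lm}b$ for some contractions $a,b\in X$ and some $x'\in M_n(X)$ as close to $x$ as we wish. Let $v_1,\dots,v_n$ be isometries with orthogonal ranges in the multiplier algebra of $X$. Put $\omega=e^{2\pi i/n}$, let $W=(n^{-1/2}\omega^{lk})_{l,k}$ be the unitary Fourier matrix, and let $y_k=\sum_{l,m}\omega^{(m-l)k}v_lx'_{lm}v_m^*$. Then $\|y_k\|\le\|x'\|$ and
$$x=\mathrm{diag}(av_l^*)\,W\,\mathrm{diag}(y_k)\,W^*\,\mathrm{diag}(v_mb).$$
\end{variant}

\end{document}
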